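\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\newcommand{\defv}[1]{\textbf{\textit{#1}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Polycylinder packings by inclusion--exclusion]
{On the packing density of polycylinders by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inclusion--exclusion and an oblique slicing of each pair of polycylinders
reduce the packing problem for $\mathbb{D}^2\times\mathbb{R}^n$ to the area of
the intersection of two equal disks. This gives a short, self-contained proof
that the optimal density is $\pi/\sqrt{12}$ for every $n\ge 0$.
\end{abstract}

\maketitle

\section{Introduction}

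W.~Kusner \cite{Kus14a} shows that congruent copies of
$\mathbb{D}^2\times\mathbb{R}^n$ cannot pack $\mathbb{R}^{n+2}$ with density
greater than $\pi/\sqrt{12}$. The case $n=0$ is Thue's theorem \cite{Thu10}.
The case $n=1$ is due to A.~Bezdek and W.~Kuperberg \cite{BK90}, and Kusner's
proof rests on their estimate for the area of certain regions bounded by
parabolic arcs. This article proves all cases at once without that estimate.
The only planar regions measured are a disk and the intersection of two disks,
and no earlier packing theorem is assumed.

\subsection{Objects and notation}

Fix an integer $n\ge0$. Write $\mathbb{D}^2$ for the closed unit disk, $d$ for
Euclidean distance, and $B_r$ for the open ball of radius $r$ about the origin
of $\mathbb{R}^{n+2}$. An $n$-flat is an affine subspace of dimension $n$. Its
Lebesgue measure is written $\Vol_n$ or $\dd x$, and is a unit point mass when
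$n=0$.

\begin{definition}
For an $n$-flat $a\subset\mathbb{R}^{n+2}$, the \defv{polycylinder} with
\defv{core} $a$ is $\{y: d(y,a)\le1\}$. A \defv{packing}
$\mathscr{C}=\{C_i\}_{i\in I}$ consists of polycylinders no two of which share
an interior point.
\end{definition}

\begin{definition}
A packing has \defv{upper density}
\[
\delta^+(\mathscr{C})=\limsup_{r\to\infty}
\frac{\sum_i\Vol(C_i\cap B_r)}{\Vol(B_r)},
\]
and $\delta^+(\mathbb{D}^2\times\mathbb{R}^n)$ is the least upper bound of
these numbers.
\end{definition}

Throughout, $\mathscr{C}$ is a fixed packing and $a_i$ is the core of $C_i$.
Open unit balls centered on different cores are disjoint. Hence any two cores
are at least $2$ apart, and a bounded set meets only finitely many cores. Put
\[
\varrho=\frac{2}{\sqrt3},\qquad \lambda=\varrho^2-\frac{\sqrt{12}}{\pi}>0 .
\]

\begin{definition}
The \defv{tube} about $C_i$ is $T_i=\{y:d(y,a_i)<\varrho\}$. For a Borel set
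$E\subset\mathbb{R}^{n+2}$, the \defv{angular measure} $\mu_i(E)$ is the
$(n+1)$-dimensional surface area of $E\cap\partial T_i$, divided by $\varrho$.
\end{definition}

Thus $\partial T_i$ is the orthogonal product of $a_i$ with a circle, and
$\mu_i$ is the product of Lebesgue measure on $a_i$ with the angle on that
circle.

\section{Two classical estimates}

This section reviews the earlier arguments and proves the two elementary facts
that are kept from them.

\subsection{Background}

The proofs in \cite{BK90,Kus14a} cut the Dirichlet cell of each polycylinder by
planes orthogonal to its core. They show that a slice has parabolic sides, that
its vertices are at least $\varrho$ from the core, and that a side with ends on
the circle of radius $\varrho$ subtends an angle of at most
$2\arccos(\sqrt3-1)$. The slice is then truncated, its sides are replaced by
chords or extremal parabolas according to their angles, and the area of the
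resulting region is minimized. An account of these steps is given in
\cite[\S4]{Kus14b}.

Only the estimate for the vertices is used here, in the form of
Lemma~\ref{triple}. The model for the rest is the proof of Thue's theorem
presented by Hales \cite{Hal00}, after an idea of Rogers, in which the disks are
enlarged to radius $\varrho$ and their overlaps are treated one pair at a time.
Lemma~\ref{lens} is a form of the estimate in that proof, and for $n=0$ the
argument below is a rearrangement of it. Inclusion--exclusion for regions with
no triple overlap is also used by Glazyrin \cite{Gla26}, for the different
problem of cylinders touching a ball. The step that appears to be new is the
passage from two disks to two tubes in arbitrary relative position, in
Lemmas~\ref{slice} and~\ref{overlap}.

\subsection{Triple points and lenses}

The first lemma goes back to Bezdek and Kuperberg \cite{BK91}. The proof is
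Blichfeldt's inequality \cite{Bli29} for three points, as in \cite{Gla26}.

\begin{lemma}\label{triple}
If $i,j,k$ are distinct, then $\overline{T_i}\cap T_j\cap T_k=\emptyset$. In
particular, for fixed $i$ the sets $\partial T_i\cap T_j$, $j\ne i$, are
pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose there is a common point, and let $v_1,v_2,v_3$ be the vectors from it to
the nearest points of $a_i,a_j,a_k$. Then $|v_1|\le\varrho$ and
$|v_2|,|v_3|<\varrho$, which gives the contradiction
\[
12\le\sum_{\alpha<\beta}|v_\alpha-v_\beta|^2
=3\sum_\alpha|v_\alpha|^2-|v_1+v_2+v_3|^2<9\varrho^2=12. \qedhere
\]
\end{proof}

\begin{lemma}\label{lens}
Let $K,K'\subset\mathbb{R}^2$ be open disks of radius $\varrho$ whose centers
are at least $2$ apart, and let $\varphi\ge0$ be the central angle of the arc
$\partial K\cap K'$. Then $\Area(K\cap K')\le\lambda\varphi$.
\end{lemma}

\begin{proof}
Assume that the disks meet. The distance between their centers is
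$2\varrho\cos(\varphi/2)\ge2$, so $\varphi\le\pi/3$. By concavity of the sine,
\[
\varrho^2\sin\varphi\ge\frac43\cdot\frac{\sin(\pi/3)}{\pi/3}\,\varphi
=\frac{\sqrt{12}}{\pi}\,\varphi .
\]
The lens $K\cap K'$ consists of two circular segments of angle $\varphi$, so its
area is $\varrho^2(\varphi-\sin\varphi)\le\lambda\varphi$.
\end{proof}

\section{Oblique slices}

This section constructs, for any two tubes, a family of parallel planes that cut
both in translates of a single ellipse. In suitable coordinates on these planes
the ellipses are equal disks. For two cylinders in $\mathbb{R}^3$, the planes are
parallel to a common perpendicular of the axes and equally inclined to the two
axes.

\begin{lemma}\label{slice}
Let $i\ne j$. There are vectors $e,w$ such that every $y\in\mathbb{R}^{n+2}$ is
uniquely of the form
\[
y=x+se+tw,\qquad x\in a_i,\quad (s,t)\in\mathbb{R}^2,
\]
and these coordinates have the following properties.
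\begin{enumerate}
\item[(a)] There is an affine map $c:a_i\to\mathbb{R}^2$, with $|c(x)|\ge2$ for
all $x$, such that
\[
d(y,a_i)=|(s,t)|,\qquad d(y,a_j)=|(s,t)-c(x)|.
\]
\item[(b)] The volume element is $\dd x\,\dd s\,\dd t$. On $\partial T_i$, where
$(s,t)=\varrho(\cos\theta,\sin\theta)$, the measure $\mu_i$ is
$\dd x\,\dd\theta$.
\item[(c)] If $y\in\overline{T_i}$, then $|y-x|<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p\in a_i$ and $q\in a_j$ at minimal distance, which is possible because
the difference set $a_j-a_i$ is a flat. Write $q-p=he$ with $|e|=1$ and $h\ge2$.
Then $e$ is orthogonal to both cores. Complete it to orthonormal bases $e,u$ and
$e,u'$ of the normal planes of $a_i$ and $a_j$, with signs chosen so that
$u\cdot u'\ge0$. The vector
\[
w=\frac{u+u'}{1+u\cdot u'}
\]
satisfies
\[
w\cdot e=0,\qquad w\cdot u=w\cdot u'=1,\qquad |w|^2=\frac{2}{1+u\cdot u'}\le2 .
\]

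Since $w-u$ is orthogonal to $e$ and $u$, it is parallel to $a_i$. The identity
\[
x+se+tw=\bigl(x+t(w-u)\bigr)+se+tu
\]
therefore shows that $(x,s,t)$ arises from orthogonal coordinates about $a_i$ by
a shear, which translates $a_i$ within itself for each fixed $(s,t)$. This gives
the unique representation, the formula for $d(y,a_i)$ and, by Fubini's theorem,
both parts of~(b).

The components of $y-q$ normal to $a_j$ are
\[
(y-q)\cdot e=s-h,\qquad (y-q)\cdot u'=t-(q-x)\cdot u' ,
\]
so (a) holds with $c(x)=\bigl(h,(q-x)\cdot u'\bigr)$. Finally, if
$y\in\overline{T_i}$, then $|y-x|^2=s^2+t^2|w|^2\le2\varrho^2<4$.
\end{proof}

\section{Results}

\subsection{Pairwise overlaps}

Integrating Lemma~\ref{lens} over the oblique slices bounds the overlap of two
tubes by the part of the boundary of one that lies inside the other.

\begin{lemma}\label{overlap}
For $i\ne j$ and $r>0$,
\[
\Vol(T_i\cap T_j\cap B_r)\le\lambda\,\mu_i(T_j\cap B_{r+4}).
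\]
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{slice}. By (a), for fixed $x\in a_i$ the tubes
$T_i$ and $T_j$ appear in the $(s,t)$-plane as open disks $K$ and $K_x$ of radius
$\varrho$ with centers at least $2$ apart. Let $\varphi(x)$ be the central angle
of $\partial K\cap K_x$, and let $X=a_i\cap B_{r+2}$. By (c), every point of
$T_i\cap B_r$ has $x\in X$, and every point of $\partial T_i$ with $x\in X$ lies
in $B_{r+4}$. Hence (b) and Lemma~\ref{lens} give
\begin{align*}
\Vol(T_i\cap T_j\cap B_r)&\le\int_X\Area(K\cap K_x)\,\dd x\\
&\le\lambda\int_X\varphi(x)\,\dd x
\le\lambda\,\mu_i(T_j\cap B_{r+4}). \qedhere
\end{align*}
\end{proof}

The slices depend on $j$, but the measure $\mu_i$ does not. The sets
$\partial T_i\cap T_j$ are disjoint by Lemma~\ref{triple}, so summing over $j$
yields
\begin{equation}\label{sum}
\sum_{j\ne i}\Vol(T_i\cap T_j\cap B_r)\le\lambda\,\mu_i(B_{r+4}).
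\end{equation}

\subsection{The density bound}

Only finitely many tubes meet any given ball. By inclusion--exclusion and
\eqref{sum},
\begin{equation}\label{incl}
\begin{aligned}
\Vol(B_r)&\ge\sum_i\Vol(T_i\cap B_r)
-\frac12\sum_i\sum_{j\ne i}\Vol(T_i\cap T_j\cap B_r)\\
&\ge\sum_i\Vol(T_i\cap B_r)-\frac\lambda2\sum_i\mu_i(B_{r+4}).
\end{aligned}
\end{equation}

Let $M(r)=\sum_i\Vol_n(a_i\cap B_r)$, and take $r>2$. Per unit measure of core,
$C_i$ has volume $\pi$, the tube $T_i$ has volume $\pi\varrho^2$, and
$\partial T_i$ has angular measure $2\pi$. Orthogonal projection to $a_i$ moves
the points of these three sets by less than $2$. Consequently
\begin{equation}\label{core}
\pi M(r-2)\le\sum_i\Vol(C_i\cap B_r)\le\pi M(r+2),
\end{equation}
and in the same way \eqref{incl} implies
\begin{equation}\label{final}
\varrho^2\,\pi M(r-2)\le\Vol(B_r)+\lambda\,\pi M(r+6).
\end{equation}

Write $\delta=\delta^+(\mathscr{C})\le1$. For every real constant $b$, the ratio
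$\Vol(B_{r+b})/\Vol(B_r)$ tends to $1$, so \eqref{core} shows that
\[
\limsup_{r\to\infty}\frac{\pi M(r+b)}{\Vol(B_r)}=\delta .
\]
Divide \eqref{final} by $\Vol(B_r)$ and take upper limits on both sides. The
result is $\varrho^2\delta\le1+\lambda\delta$, that is,
\[
\delta\le\frac1{\varrho^2-\lambda}=\frac{\pi}{\sqrt{12}} .
\]

For equality, tile the plane by regular hexagons of inradius $1$, each of area
$\sqrt{12}$, and take the products of their inscribed disks with
$\mathbb{R}^n$. This packing is periodic and has density $\pi/\sqrt{12}$. The
proof of the following theorem is now complete.

\begin{theorem}[Thue, Bezdek--Kuperberg, Kusner]
For every integer $n\ge0$, every packing of\/ $\mathbb{R}^{n+2}$ by polycylinders
has upper density at most $\pi/\sqrt{12}$, and this value is attained. Thus
\[
\delta^+(\mathbb{D}^2\times\mathbb{R}^n)=\frac{\pi}{\sqrt{12}} .
\]
\end{theorem}

\end{document}
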